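\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{fullpage}

\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\cl}{cl}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Counting matroids with Sperner's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In any matroid, the sets that consist of a circuit and one element outside its closure form an antichain. We deduce in a few lines that the number $m_n$ of matroids on $n$ elements satisfies $\log\log m_n\leq n-\frac{3}{2}\log n+\log\log n+O(1)$.
\end{abstract}
\maketitle

\subsection*{Introduction}
A {\em matroid} $M=(E,\II)$ consists of a finite set $E$ and a nonempty family $\II$ of subsets of $E$, called {\em independent}, such that $\II$ is closed under taking subsets and, for each $X\subseteq E$, all maximal independent subsets of $X$ have the same size $r(X)$. A {\em circuit} is a minimal dependent set, and the {\em closure} of $X$ is $\cl(X):=\{e\in E\mid r(X+e)=r(X)\}$. Here $X+e$ and $X-e$ stand for $X\cup\{e\}$ and $X\setminus\{e\}$. We need only two textbook properties of closure \cite[Section 1.4]{Oxley}: for every $X\subseteq E$,
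\begin{gather}
r(\cl(X))=r(X);\label{rank}\\
\text{if $C$ is a circuit, $f\in C$ and $C-f\subseteq X$, then $f\in\cl(X)$.}\label{span}
\end{gather}

Let $m_n$ count the matroids on $[n]:=\{1,\ldots,n\}$, and let $\log$ and $\ln$ denote the binary and the natural logarithm. The classical estimates are
$$n-\tfrac{3}{2}\log n-O(1)\leq \log\log m_n\leq n-\log n+\log\log n+O(1),$$
the lower one due to Knuth \cite{Knuth} and the upper one to Piff \cite{Piff}. Bansal, Pendavingh and van der Pol \cite{BPP} proved that Knuth's estimate is correct up to the constant term, by combining covers by flats with the Kleitman--Winston method and an eigenvalue bound. In a separate note \cite{Entropy}, they gave a short proof of the slightly weaker inequality
\begin{equation}\label{main}
\log\log m_n\leq n-\tfrac{3}{2}\log n+\log\log n+O(1).
\end{equation}
That proof treats each rank separately. It applies Shearer's entropy lemma to the contractions of a random matroid in order to reduce to rank $2$, and then classifies and counts the matroids of rank $2$. Later, Pendavingh and van der Pol \cite{Fixed} sharpened the bounds for each rank by applying the LYM inequality to an antichain, which they construct using Crapo and Knuth's theory of matroid erections.

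The purpose of this note is to give a simpler proof of \eqref{main}. It uses no entropy, minors or erections, and it deals with all ranks at once. We keep Piff's description of a matroid by the closures of its circuits, and show that this description is much shorter than his estimate suggests.

The idea of bounding a description by means of an antichain comes from \cite{Fixed}. Also closely related is Bonin's bound of $2^{n+1}/(n+2)$ on the number of cyclic flats $F$, whose proof counts the sets $F+e$ with $e\notin F$ \cite[Section 3]{Bonin}. Our contribution is to count the sets $C+e$, where $C$ is a circuit and $e\notin\cl(C)$. These are pairwise incomparable, so there are $O(2^n/\sqrt{n})$ of them. This gains exactly the factor $\sqrt{n}$ in $\log m_n$ that separates Piff's bound from \eqref{main}.

\subsection*{Antichains.}
A family of sets is an {\em antichain} if none of its members contains another. Throughout, we put
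$$N:=\binom{n}{\lfloor n/2\rfloor}=\Theta(2^n/\sqrt{n}).$$
We recall Sperner's theorem \cite{Sperner}, with Lubell's proof \cite{Lubell}.

\begin{lemma}\label{sperner}
An antichain of subsets of $[n]$ has at most $N$ members.
\end{lemma}
\begin{proof}
A set $A\subseteq[n]$ is an initial segment of $n!/\binom{n}{|A|}\geq n!/N$ of the $n!$ orderings of $[n]$, and no ordering has two members of an antichain as initial segments.
\end{proof}

\subsection*{Application to Circuits}
For a matroid $M$ on $[n]$, let
$$\KK(M):=\{(\cl(C),|C|)\mid C\text{ a circuit of }M\}\subseteq 2^{[n]}\times[n].$$
The next observation is Piff's \cite{Piff}; see also the account in \cite{BPP}.

\begin{lemma}\label{piff}
The set $\KK(M)$ determines $M$.
\end{lemma}
\begin{proof}
A dependent set $X$ contains a circuit $C$, and then $|X\cap\cl(C)|\geq|C|$. For an independent set $X$ and any circuit $C$, \eqref{rank} gives $|X\cap\cl(C)|\leq r(\cl(C))=r(C)<|C|$. So $X$ is dependent exactly when $|X\cap F|\geq k$ for some $(F,k)\in\KK(M)$.
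\end{proof}

Define the {\em weight} of any set $\KK\subseteq 2^{[n]}\times[n]$ as $w(\KK):=\sum_{(F,k)\in\KK}(n-|F|)$.

\begin{lemma}\label{weight}
Every matroid $M$ on $[n]$ satisfies $w(\KK(M))\leq N$.
\end{lemma}
\begin{proof}
Consider the pairs $(C,e)$ in which $C$ is a circuit and $e\in[n]\setminus\cl(C)$. Their number is $\sum_C(n-|\cl(C)|)\geq w(\KK(M))$.

Suppose that two such pairs $(C,e)$ and $(D,f)$ satisfy $C+e\subseteq D+f$. Then $C-f\subseteq D$ and $f\notin\cl(D)$, so $f\notin C$ by \eqref{span}. Thus $C\subseteq D$, and $C=D$ by the minimality of $D$. As $e\notin C$, we also get $e=f$. Hence distinct pairs give distinct, incomparable sets $C+e$, and by Lemma \ref{sperner} there are at most $N$ pairs.
\end{proof}

\subsection*{Finishing the Count.}
It remains to count the sets $\KK$ of weight at most $N$, for which the standard generating function estimate suffices.

\begin{theorem}
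$\log\log m_n\leq n-\frac{3}{2}\log n+\log\log n+O(1)$.
\end{theorem}
\begin{proof}
Let $0<x<1$. By Lemmas \ref{piff} and \ref{weight}, the inequality $1+y\leq\exp(y)$ and the binomial theorem,
$$m_n\,x^N\leq\sum_{\KK\subseteq 2^{[n]}\times[n]}x^{w(\KK)}=\prod_{F\subseteq[n]}\bigl(1+x^{n-|F|}\bigr)^n\leq\exp\bigl(n(1+x)^n\bigr).$$
For large $n$ we may take $x=1-\frac{5\ln n}{n}$. Then $(1+x)^n=2^n\bigl(1-\frac{5\ln n}{2n}\bigr)^n\leq 2^nn^{-5/2}$, so that
$$\ln m_n\leq N\ln\frac{1}{x}+\frac{2^n}{n^{3/2}}=(5+o(1))\frac{N\ln n}{n}=O\Bigl(\frac{2^n\log n}{n^{3/2}}\Bigr).$$
Taking logarithms once more proves the theorem.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Entropy}
N.~Bansal, R.~A. Pendavingh, and J.~G. van der Pol.
An entropy argument for counting matroids.
{\em J. Combin. Theory Ser. B}, 109:258--262, 2014.

\bibitem{BPP}
N.~Bansal, R.~A. Pendavingh, and J.~G. van der Pol.
On the number of matroids.
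{\em Combinatorica}, 35:253--277, 2015. arXiv:1206.6270.

\bibitem{Bonin}
J.~E. Bonin.
Sparse paving matroids, basis-exchange properties, and cyclic flats.
{\em Adv. in Appl. Math.}, 50:6--15, 2013. arXiv:1011.1010.

\bibitem{Knuth}
D.~E. Knuth.
The asymptotic number of geometries.
{\em J. Combin. Theory Ser. A}, 16:398--400, 1974.

\bibitem{Lubell}
D.~Lubell.
A short proof of Sperner's lemma.
{\em J. Combin. Theory}, 1:299, 1966.

\bibitem{Oxley}
J.~Oxley.
{\em Matroid Theory}, second edition.
Oxford University Press, 2011.

\bibitem{Fixed}
R.~A. Pendavingh and J.~G. van der Pol.
Enumerating matroids of fixed rank.
{\em Electron. J. Combin.}, 24(1):P1.8, 2017. arXiv:1512.06655.

\bibitem{Piff}
M.~J. Piff.
An upper bound for the number of matroids.
{\em J. Combin. Theory Ser. B}, 14:241--245, 1973.

\bibitem{Sperner}
E.~Sperner.
Ein Satz \"uber Untermengen einer endlichen Menge.
{\em Math. Z.}, 27:544--548, 1928.

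\end{thebibliography}
\end{document}
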